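\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cyl}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Second order expansion at a characteristic point]{A short proof of the second order expansion\\ at a characteristic point in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Abedin and Tralli: under a Cordes--Landis condition, solutions of non-divergence form equations in the Heisenberg half-space $\{t>0\}$ that vanish on the boundary have a second order expansion at the characteristic point. The proof applies the weak comparison principle to one explicit barrier and one potential. It needs no Harnack inequality and no covering argument.
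\end{abstract}

\maketitle

\section{Introduction}

For uniformly elliptic equations in non-divergence form with measurable coefficients, interior H\"older estimates come from growth lemmas. Landis \cite{Landis} proved such a lemma by comparison with a Riesz potential, under a restriction on the eigenvalues of the coefficient matrix, and Krylov and Safonov \cite{KS} removed the restriction. At a flat boundary on which the solution vanishes, more is true: Krylov \cite{Krylov} showed that the solution divided by the distance to the boundary is H\"older continuous there. The usual proof, due to Caffarelli \cite[Chapter IV]{Kazdan}, combines a barrier in a thin cylinder with the interior Harnack inequality.

This note concerns the counterpart of Krylov's estimate in the Heisenberg group $\Hn=\R^{2n}\times\R$, whose points we write as $z=(x,t)$. The operators are
\[
\Lop_A=\sum_{i,j=1}^{2n}a_{ij}(z)X_iX_j,\qquad X_j=\partial_{x_j}+2(\J x)_j\,\partial_t,\qquad
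\J=\begin{pmatrix}0&-\mathbb I_n\\ \mathbb I_n&0\end{pmatrix},
\]
where $A=(a_{ij})$ is symmetric and satisfies
\begin{equation}\label{ell}
0<\lambda\mathbb I_{2n}\le A(z)\le\Lambda\mathbb I_{2n}\qquad\text{for every }z.
\end{equation}
No regularity of $A$ is assumed. Guti\'errez and Tournier \cite{GT} proved an interior Harnack inequality for $\Lop_A$ when $\Lambda/\lambda$ is close to $1$. Tralli \cite{T} proved it under the \emph{Cordes--Landis condition}
\begin{equation}\label{CL}\tag{CL}
\frac{\Lambda}{\lambda}<\frac{Q+3}{Q+1},\qquad Q:=2n+2.
\end{equation}

The half-space $\{t>0\}$ has one characteristic point, the origin, where every $X_j$ is tangent to the boundary. Jerison \cite{Jerison} showed that Schauder estimates can fail at characteristic points even for $A=\mathbb I_{2n}$. For rough coefficients, Martino and Tralli \cite{MT} proved a Hopf lemma at such points, and Abedin and Tralli \cite{AT} obtained the expansion stated below.

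\subsection{Main Result}
Let $\rho(x,t)=(|x|^4+t^2)^{1/4}$ be the gauge distance to the origin, and put $B_r=\{\rho<r\}$ and $B_r^+=B_r\cap\{t>0\}$. We consider functions $u\in C^2(B_4^+)\cap C(\overline{B_4^+})$ such that
\begin{equation}\label{BVP}
\Lop_Au=f\ \text{ and }\ |f|\le F|x|^2\ \text{ in }B_4^+,\qquad u=0\ \text{ on }B_4\cap\{t=0\}.
\end{equation}
The least admissible constant $F$ is the weighted norm $\|f\|_{L^\infty(B_4^+,|x|^2)}$ of \cite{AT}.

\begin{theorem*}[{Abedin--Tralli \cite[Theorem 6.7]{AT}}]
If \eqref{CL} holds and $u$ satisfies \eqref{BVP}, then $\partial_tu(0,0)$ exists and
\[
|u(z)-\partial_tu(0,0)\,t|\le C\big(\|u\|_{L^\infty(B_4^+)}+F\big)\rho(z)^{2+\alpha}\qquad\text{for all }z\in B_{\rho_0}^+,
\]
where $C>1$ and $\rho_0,\alpha\in(0,1)$ depend only on $Q,\lambda,\Lambda$.
\end{theorem*}

We prove this statement in full as Theorem \ref{main}. The only earlier proof known to us is the one in \cite{AT}, which follows Caffarelli's scheme. Like that proof, ours shows that $u/t$ is bounded and that its oscillation on $B_r^+$ decays like a power of $r$. Both steps become shorter.

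\begin{enumerate}
\item[(i)] In \cite[Section 6.1]{AT}, the bound on $u/t$ is obtained from a gauge barrier at the origin, followed by a family of exponential barriers, one for each non-characteristic boundary point. A separate barrier gives a lower bound of Hopf type. Here a single function does all of this. The observation is that $\Lop_A(t^2)\ge8\lambda|x|^2$ dominates the Hessian of any cut-off in $x$ that is constant near the $t$-axis.

\item[(ii)] In \cite{AT}, the decay of oscillation rests on an inhomogeneous Harnack inequality, applied along chains of balls. That inequality is deduced from a growth lemma through the critical density and double ball properties and the axiomatic theory of \cite{DGL,GM}. We omit the Harnack inequality altogether. A single gauge ball tangent to $\{t=0\}$ at the origin contains the whole top of the thin cylinder. A potential placed near its center therefore gives a lower bound on that top in one comparison.
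\end{enumerate}

The remaining ingredients are known, and we include their proofs. The potential is Landis's, and its use in $\Hn$ comes from \cite{GT,T} and \cite[Lemma 3.2]{AT}. Our Lemma \ref{kernel} is \cite[Lemma 2.1]{AT}. The thin cylinder comes from Caffarelli's argument, and the use of a quadratic in $t$ to absorb $f$ comes from \cite[Lemma 6.4]{AT}. For uniformly elliptic equations, boundary growth lemmas like Lemma \ref{growth} appear in work of Sirakov \cite{Sirakov}.

We do not try to remove \eqref{CL}. An Aleksandrov estimate for measurable coefficients on step-two Carnot groups is reported in \cite[footnote 1]{LMMNSZ}. We have not examined that result, and nothing below depends on it.

\subsection{Outline of the Paper}
Section \ref{sec:setup} collects elementary facts about $\Lop_A$. Section \ref{sec:linear} introduces the barrier and bounds $u/t$. Section \ref{sec:growth} proves the growth lemma, the only step that uses \eqref{CL}. Section \ref{sec:expansion} completes the proof and ends with an extension to a larger class of source terms.

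\section{Setup and Preliminaries}\label{sec:setup}

The group law and the dilations of $\Hn$ are
\[
(x,t)\circ(\xi,\tau)=(x+\xi,\ t+\tau+2\langle\J x,\xi\rangle),\qquad \delta_r(x,t)=(rx,r^2t).
\]
Since $z^{-1}=-z$, the distance $d(\zeta,z)=\rho(\zeta^{-1}\circ z)$ is symmetric. Left translations preserve the fields $X_j$ and Lebesgue measure $|\cdot|$, and $|B_r|=r^Q|B_1|$. We write $\nabla_Xv=(X_jv)_j$ and $D_X^2v=\frac12(X_iX_jv+X_jX_iv)_{i,j}$, so that $\Lop_Av=\tr(AD_X^2v)$. A constant is \emph{structural} if it depends only on $n$ and $\Lambda/\lambda$. In each statement, $A$ is any matrix field satisfying \eqref{ell} on the set in question.

\subsection{Comparison and Subsolutions}
Because $A$ is symmetric and $\J$ is antisymmetric, $\Lop_A$ has no first order terms. Thus $\Lop_Av=\tr(\Sigma^TA\Sigma\,D^2v)$, where $\Sigma$ is the $2n\times(2n+1)$ matrix $(\mathbb I_{2n}\ \ 2\J x)$. In particular,
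\begin{equation}\label{basic}
\Lop_At=0,\qquad \Lop_A(t^2)=8\langle A\J x,\J x\rangle\ge8\lambda|x|^2,\qquad \Lop_Ag=\tr(AD_x^2g)\ \text{ if }g=g(x).
\end{equation}

\medskip
\noindent\textbf{Weak Comparison Principle.}
\emph{Let $D$ be bounded and open, and let $v,w\in C^2(D)\cap C(\overline D)$ satisfy $\Lop_Av\ge0\ge\Lop_Aw$ in $D$. If $v\le w$ on $\partial D$, then $v\le w$ in $D$.}
\medskip

Indeed, for $\varepsilon>0$ we have $\Lop_A(v-w+\varepsilon|x|^2)>0$. As $\Sigma^TA\Sigma\ge0$, the function $v-w+\varepsilon|x|^2$ has no interior maximum. Now let $\varepsilon\to0$.

Set
\[
\kappa:=(Q+1)\frac{\Lambda}{\lambda}-3>0.
\]
Condition \eqref{CL} says exactly that $\kappa<Q$.

\begin{Lemma}\label{kernel}
For each $\zeta\in\Hn$, we have $\Lop_A\big(d(\zeta,\cdot)^{-\kappa}\big)\ge0$ away from $\zeta$.
\end{Lemma}

\begin{proof}
By left invariance, it suffices to show that $\tr(MD_X^2\rho^{-\kappa})\ge0$ away from $0$ for every symmetric matrix $M$ with eigenvalues in $[\lambda,\Lambda]$. For $\phi=\rho^4$, differentiation gives
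\[
\nabla_X\phi=4|x|^2x+4t\J x,\qquad D_X^2\phi=4|x|^2\mathbb I_{2n}+8\,x\otimes x+8\,\J x\otimes\J x,
\]
so $|\nabla_X\phi|^2=16|x|^2\phi$. Let $\mu\ge\lambda$ be the least eigenvalue of $M$. Then $\tr M\le\mu+(2n-1)\Lambda$, and hence $\tr(MD_X^2\phi)\le4|x|^2\big(\mu+(Q+1)\Lambda\big)$. By the chain rule,
\begin{align*}
\tfrac4\kappa\,\phi^{\frac\kappa4+2}\tr(MD_X^2\rho^{-\kappa})
&=\big(\tfrac\kappa4+1\big)\langle M\nabla_X\phi,\nabla_X\phi\rangle-\phi\tr(MD_X^2\phi)\\
&\ge4|x|^2\phi\,\big[(\kappa+3)\mu-(Q+1)\Lambda\big]\ge0.\qedhere
\end{align*}
\end{proof}

\section{Linear Growth Near the Boundary}\label{sec:linear}

Let $\theta=\big(\frac{\lambda}{3n\Lambda}\big)^{1/2}\in(0,1)$ and $\rho_0=\sqrt\theta$. Consider a thin cylinder and its top,
\[
\Cyl=\{|x|<2,\ 0<t<\theta\},\qquad T=\{|x|\le2,\ t=\theta\}.
\]
Then $\rho^4\le17$ on $\overline\Cyl$, and $B_{\rho_0}^+\subset\Cyl\cap\{|x|<1\}$.

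\begin{Lemma}\label{barrier}
Let $m\ge0$, and let $w\in C^2(\Cyl)\cap C(\overline\Cyl)$ satisfy $\Lop_Aw\le0$ in $\Cyl$.
\begin{enumerate}
\item[(i)] If $w\ge-m$ in $\overline\Cyl$ and $w\ge0$ where $t=0$, then $w\ge-\frac{3m}{2\theta}\,t$ in $B_{\rho_0}^+$.
\item[(ii)] If $w\ge0$ in $\overline\Cyl$ and $w\ge m$ on $T$, then $w\ge\frac{m}{2\theta}\,t$ in $B_{\rho_0}^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $s=t/\theta$ and define
\[
h=g(x)+\tfrac12s(1-s),\qquad g(x)=\big(\max\{|x|-1,0\}\big)^3.
\]
The function $g$ is $C^2$, and its Hessian vanishes for $|x|\le1$. For $1\le|x|\le2$, the Hessian has eigenvalues $6(|x|-1)$ and $3(|x|-1)^2/|x|$, both at most $6$. Hence $D_x^2g\le6|x|^2\mathbb I_{2n}$ for $|x|\le2$, and \eqref{basic} gives
\[
\Lop_Ah\le12n\Lambda|x|^2-4\lambda\theta^{-2}|x|^2=0\quad\text{in }\Cyl.
\]
Moreover, $h\ge0$ in $\overline\Cyl$, $h\ge1$ on the side $\{|x|=2\}$, and $h\le s/2$ in $B_{\rho_0}^+$.

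(i) The function $s+h$ is non-negative on the base of $\Cyl$ and at least $1$ on the side and the top. By comparison, $w\ge-m(s+h)$ in $\Cyl$. Thus $w\ge-\frac32ms$ in $B_{\rho_0}^+$.

(ii) The function $s-h$ is non-positive on the base and the side and at most $1$ on the top. By comparison, $w\ge m(s-h)$ in $\Cyl$. Thus $w\ge\frac12ms$ in $B_{\rho_0}^+$.
\end{proof}

For $u$ as in \eqref{BVP}, we write from now on
\[
S:=\|u\|_{L^\infty(B_4^+)}+F/\lambda.
\]

\begin{Corollary}\label{linear}
If $u$ satisfies \eqref{BVP}, then $|u|\le\frac{3S}{2\theta}\,t$ in $B_{\rho_0}^+$.
\end{Corollary}

\begin{proof}
By \eqref{basic}, Lemma \ref{barrier}(i) applies with $m=S$ to both functions $w=\pm u-\frac{F}{8\lambda}t^2$.
\end{proof}

\section{A Boundary Growth Lemma}\label{sec:growth}

We first choose where to place the potential. Let $N=10/\theta$, $K=\sqrt{2N}$ and $p=(0,N)$. The half-ball $B_K^+$ contains $p$, $\Cyl$ and $T$, and
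\[
d(p,z)^4=|x|^4+(t-N)^2=N^2+\rho(z)^4-K^2t.
\]
On $T$ this is at most $N^2+17-20$. On $\partial B_K^+$ it is at least $N^2$, because there either $t=0$, or $\rho=K$ and $t\le K^2$. Therefore
\[
\max_Td(p,\cdot)<\min_{\partial B_K^+}d(p,\cdot).
\]
Fix numbers $a<b$ strictly between these two values. Since $d$ is uniformly continuous on compact sets, there is a small closed Euclidean ball $P\subset B_K^+\cap\{t\ge1\}$, centered at $p$, such that
\begin{equation}\label{gap}
d(\zeta,\cdot)\le a\ \text{ on }T\quad\text{and}\quad d(\zeta,\cdot)\ge b\ \text{ on }\partial B_K^+\qquad\text{for all }\zeta\in P.
\end{equation}
All these choices are structural.

\begin{Lemma}[Growth Lemma]\label{growth}
Assume \eqref{CL}. There is a structural constant $\eta\in(0,1)$ with the following property. Let $m\ge0$, and let $w\in C^2(B_K^+)\cap C(\overline{B_K^+})$ satisfy $w\ge0$ and $\Lop_Aw\le0$ in $B_K^+$. If $|P\cap\{w\ge m\}|\ge\frac12|P|$, then
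\[
w\ge\eta\,m\,t\quad\text{in }B_{\rho_0}^+.
\]
\end{Lemma}

\begin{proof}
Let $E$ be the compact set $P\cap\{w\ge m\}$, and define
\[
U(z)=\int_E\big(d(\zeta,z)^{-\kappa}-b^{-\kappa}\big)\,d\zeta.
\]
Since $\kappa<Q$ and $|B_r|=r^Q|B_1|$, the function $\rho^{-\kappa}$ is integrable on $B_1$. So $U$ is continuous, being the uniform limit of the integrals obtained by truncating the kernel at height $k\to\infty$. Splitting $E$ according to whether $d(\zeta,z)<1$, we also get
\[
U\le C_0:=\int_{B_1}\rho^{-\kappa}+|P|\qquad\text{in }\Hn.
\]
Off $E$ we may differentiate under the integral sign, and Lemma \ref{kernel} gives $\Lop_AU\ge0$ in $B_K^+\setminus E$.

On $E$ we have $mU/C_0\le m\le w$. On $\partial B_K^+$ we have $U\le0\le w$ by \eqref{gap}. Comparison in $B_K^+\setminus E$ then shows that $w\ge mU/C_0$ throughout $B_K^+$. Using \eqref{gap} again, we obtain
\[
w\ge cm\ \text{ on }T,\qquad c:=\frac{|P|\,(a^{-\kappa}-b^{-\kappa})}{2C_0}>0.
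\]
Lemma \ref{barrier}(ii) gives the claim with $\eta=\min\{\frac{c}{2\theta},\frac12\}$.
\end{proof}

\section{Asymptotic Expansion Near the Origin}\label{sec:expansion}

Since $t\le\rho^2$, the following statement contains the theorem in the Introduction.

\begin{Theorem}\label{main}
Assume \eqref{CL}, and let $u$ satisfy \eqref{BVP}. Then $\partial_tu(0,0)$ exists, and there are structural constants $C>1$ and $\alpha\in(0,1)$ such that
\[
|u(z)-\partial_tu(0,0)\,t|\le C\,S\,t\,\rho(z)^\alpha\qquad\text{for all }z=(x,t)\in B_{\rho_0}^+.
\]
\end{Theorem}

\begin{proof}
For $0<R\le\rho_0$, let $m_R$ and $M_R$ be the infimum and supremum of $u/t$ over $B_R^+$, and let $\omega(R)=M_R-m_R$. By Corollary \ref{linear}, these are finite and $\omega(R)\le3S/\theta$. With $\sigma=\rho_0/K\in(0,1)$, we claim that
\begin{equation}\label{decay}
\omega(\sigma R)\le\big(1-\tfrac\eta2\big)\omega(R)+SR^2.
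\end{equation}

Let $r=R/K$, and set $\tilde u(z)=r^{-2}u(\delta_rz)$ and $\tilde A(z)=A(\delta_rz)$. The value of $\tilde u/t$ at $z$ is the value of $u/t$ at $\delta_rz$, and $\Lop_{\tilde A}\tilde u(z)=f(\delta_rz)$. Hence
\[
m_Rt\le\tilde u\le M_Rt\quad\text{and}\quad|\Lop_{\tilde A}\tilde u|\le Fr^2|x|^2\qquad\text{in }B_K^+.
\]
In $B_K^+$, the function $q=\frac{Fr^2}{8\lambda}\,t(K^2-t)$ satisfies $0\le q\le SR^2t$ and, by \eqref{basic}, $\Lop_{\tilde A}q\le-Fr^2|x|^2$. Therefore
\[
w_1=\tilde u-m_Rt+q\qquad\text{and}\qquad w_2=M_Rt-\tilde u+q
\]
satisfy $w_i\ge0$ and $\Lop_{\tilde A}w_i\le0$ in $B_K^+$. On $P$ we have $w_1+w_2\ge\omega(R)t\ge\omega(R)$. So one of the two functions, say $w_i$, is at least $\omega(R)/2$ on a subset of $P$ of measure at least $|P|/2$. By Lemma \ref{growth},
\[
\frac{w_i-q}{t}\ge\frac\eta2\,\omega(R)-SR^2\qquad\text{in }B_{\rho_0}^+.
\]
Since $r\rho_0=\sigma R$, the infimum of the left side over $B_{\rho_0}^+$ is $m_{\sigma R}-m_R$ if $i=1$, and $M_R-M_{\sigma R}$ if $i=2$. Each of these is at most $\omega(R)-\omega(\sigma R)$, which proves \eqref{decay}.

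Choose $\alpha\in(0,1)$ so small that $\sigma^\alpha\ge1-\eta/4$, and let $C_1=\max\{3/\theta,4/\eta\}$. Then
\[
\omega(\sigma^k\rho_0)\le C_1S\sigma^{k\alpha}\qquad\text{for }k=0,1,2,\dots
\]
The case $k=0$ was noted above. The inductive step follows from \eqref{decay}, because $(\sigma^k\rho_0)^2\le\sigma^{k\alpha}$ and $(1-\frac\eta2)C_1+1\le(1-\frac\eta4)C_1\le\sigma^\alpha C_1$.

It follows that the nested intervals $[m_R,M_R]$ shrink to a single number $\ell$ as $R\to0$. Thus $u/t\to\ell$ at the origin, and since $u(0,0)=0$, the one-sided derivative $\partial_tu(0,0)$ exists and equals $\ell$. Given $z\in B_{\rho_0}^+$, take $k\ge0$ with $\sigma^{k+1}\rho_0\le\rho(z)<\sigma^k\rho_0$. Then
\[
\Big|\frac{u(z)}{t}-\ell\Big|\le\omega(\sigma^k\rho_0)\le C_1(\sigma\rho_0)^{-\alpha}\,S\,\rho(z)^\alpha.\qedhere
\]
\end{proof}

The same argument applies to source terms that vanish only at the origin, rather than on the whole $t$-axis.

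\begin{Remark}
Let $0<\beta\le2$. Theorem \ref{main} remains true if the bound on $f$ in \eqref{BVP} is replaced by $|f|\le F\rho^\beta$, with constants that also depend on $\beta$.

Only a substitute for $t^2$ is needed. Let $G=t\rho^{\beta-2}$. From $|\nabla_X\rho|=|x|/\rho$ we get $|\nabla_XG|\le4|x|\rho^{\beta-2}$, and homogeneity gives $|D_X^2G|\le C\rho^{\beta-2}$. The product rule and $t\le\rho^2$ then give, for $t>0$,
\[
\Lop_A(|x|^2G)\ge\rho^{\beta-2}\big(4n\lambda t-C'\Lambda|x|^2\big),\qquad
\Lop_A(t^{1+\beta/2})\ge2\beta\lambda\,\rho^{\beta-2}|x|^2.
\]
So, for $C_2$ large enough, $\Psi=|x|^2G+(C_2-1)t^{1+\beta/2}$ satisfies
\[
0\le\Psi\le C_2\,t\rho^\beta,\qquad \Lop_A\Psi\ge\lambda\rho^{\beta-2}(t+|x|^2)\ge\lambda\rho^\beta.
\]
In Corollary \ref{linear}, take $w=\pm u-\frac F\lambda\Psi$, which changes only the constant. In the proof of Theorem \ref{main}, take $q=\frac{Fr^\beta}{\lambda}(C_2K^\beta t-\Psi)$. The last term of \eqref{decay} becomes $C_2SR^\beta$, and the induction goes through with $\alpha\le\beta$ and a larger $C_1$. The statement fails for $\beta=0$ by \cite[Example 6.10]{AT}.
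\end{Remark}

\end{document}
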